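\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\db}{\bar\partial}
\newcommand{\va}{{\bf a}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\Large\bf The Laughlin edge and the\\[1mm] quantum Korteweg-de Vries Hamiltonian}
\end{center}

\begin{abstract}
We prove that the effective edge Hamiltonian of a Laughlin droplet of $N$ electrons at filling $1/3$ is local to all orders in $N^{-1/2}$, as conjectured by Fern, Bondesan and Simon. For a smooth radial trap its leading terms form the quantum Korteweg-de Vries Hamiltonian. The cubic term is exactly that of the second quantized Calogero-Sutherland model, but the Benjamin-Ono term of that model is absent.
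\end{abstract}

The low lying excitations of a Laughlin droplet at filling $1/m$ are waves on its boundary, and to leading order they form a free chiral boson \cite{Wen}. The same boson underlies the anyon fields that second quantize the Sutherland model \cite{CL} and its elliptic version \cite{L}. This coincidence was one motivation for Langmann's work \cite{L}, and it has long suggested that the Calogero-Sutherland (CS) model governs the edge beyond leading order \cite{IR}. The levels of a free boson are highly degenerate, so the question has a sharp form: which operator lifts the degeneracy?

In this letter we answer the question for the standard microscopic model, in which a trap or a short range interaction is projected onto the zero modes of Haldane's pseudopotential \cite{Ha}. We show that the projected operator has a complete asymptotic expansion in local operators of the boson (Theorem 1), and we compute the first terms for a radial trap (Theorem 2). Our main input is the spectral gap of the pseudopotential, recently established for $m=3$ \cite{OAI,Gao}. The proof applies to every odd $m$ for which this gap holds.

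Two different answers had been proposed; see \cite{Si} for a review. Wiegmann \cite{W} derived the quantum Benjamin-Ono equation, which is the CS model in second quantized form and is non-local, from a hydrodynamic Hamiltonian. Fern, Bondesan and Simon \cite{FBS}, building on the screening hypothesis of Dubail, Read and Rezayi \cite{DRR}, conjectured instead that the edge Hamiltonian is local. Nardin and Carusotto \cite{NC} then found a Korteweg-de Vries (KdV) Hamiltonian numerically. The closest rigorous results for $m>1$ that we know of in the literature are the central limit theorems for the Coulomb gas \cite{LS,BBNY}, which correspond to the free boson order. We use Lieb-Robinson bounds \cite{LR,BD}, spectral filters as in \cite{HW}, and an iteration from \cite{AS}. Our key observation is that the boson modes can be realized by functions which are holomorphic near the edge, so that their commutators with any local observable are polynomial in the mode numbers.

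We first describe the model. On the complex plane, $\dd x$ is Lebesgue measure divided by $\pi$. The lowest Landau level is the space of entire functions with norm $\|u\|^2=\int|u(z)|^2\ee^{-|z|^2}\dd z$, and the orbitals $\varphi_k=z^k/\sqrt{k!}$ form an orthonormal basis. On the fermion Fock space over it, with vacuum $|0\ra$ and annihilation operators $c(u)$, let
$$
H=\sum_{j<k}\ \sum_{\ell<m,\ \ell\ {\rm odd}}P^{jk}_\ell ,
$$
where $m\geq3$ is odd and $P_\ell^{jk}$ projects the pair $j,k$ onto relative angular momentum $\ell$. We use that, for some $\gamma>0$ and all particle numbers,
\begin{equation}\label{gap}
H^2\geq\gamma H .
\end{equation}
For $m=3$ this is proved in the preprint \cite[Section 7]{OAI}, and in \cite{Gao} with $\gamma>1/5$. For $m>3$ we take it as a hypothesis.

Let $\Pi$ be the projection onto $\ker H$, and $\Pi^\perp=1-\Pi$. We work with $N$ particles and put $R=\sqrt{mN}$, the radius of the droplet. The Laughlin state is the unit vector $\Psi=\Psi_N\propto\prod_{j<k}(z_j-z_k)^m$, and we write $\la X\ra=\la\Psi,X\Psi\ra$. The kernel of $H$ is the orthogonal sum of the {\em levels} $d=0,1,2,\ldots$, where level $d$ consists of the $P\Psi$ with $P$ a homogeneous symmetric polynomial of degree $d$.

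Let $\cB$ be the boson Fock space with
$$
[a_n,a_k]=n\delta_{n,-k},\qquad a_n^*=a_{-n},\qquad a_0=0,\qquad a_n\Omega=0\quad(n>0),
$$
graded by $L_0=\sum_{n>0}a_{-n}a_n$. Put $q_n=R^{-n}\sum_jz_j^n$. The usual identification of bosons with edge states is
$$
U\,a_{-n_1}\cdots a_{-n_r}\Omega=m^{r/2}\,q_{n_1}\cdots q_{n_r}\Psi\qquad(n_i>0).
$$
It is bijective on level $d$ when $N\geq d$. The {\em effective Hamiltonian} of a rotation invariant perturbation $X$ is $X^{\rm eff}=U^{-1}\Pi XU$, as in \cite{FBS}.

All asymptotic statements are for $N\to\infty$. Unless we say ``in norm'', they refer to the block between two arbitrary fixed levels. We write $O(R^{-\infty})$ for $O(R^{-M})$ with every $M$, $\simeq$ for equality up to $O(R^{-\infty})$, and $\sim$ for asymptotic expansions.

We call an operator on $\cB$ {\em local} if it is a finite linear combination of the identity and operators
\begin{equation}\label{local}
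\sum_{n_1+\cdots+n_r=0}p(n_1,\ldots,n_r):\!a_{n_1}\cdots a_{n_r}\!:
\end{equation}
with $p$ a polynomial. These are the integrals over the circle of normal ordered polynomials in the current $\sum a_n\ee^{\ii n\theta}$ and its derivatives. The {\em dimension} of \eqref{local} is $r+\deg p$.

To specify the perturbations, let $W_x=\exp(\bar xz-x\partial_z)$ be the magnetic translations, $e_x=W_x\varphi_0$ and $c_x=c(e_x)$. Let $\cS$ be the space of number conserving operators $A$ on the fermion Fock space for which all the norms
$$
\|A\|_p=\|A\|+\sup_y\,(1+|y|)^p\bigl(\|[c_y,A]\|+\|[c_y^*,A]\|\bigr)
$$
are finite. We write $A_x$ for the translate of $A$ by $W_x$, and
$$
A(g)=\int g(x/R)\,A_x\,\dd x,\qquad A[g]=\Pi A(g)\Pi .
$$
For the density $T=c_0^*c_0$, the operator $T(g)$ is the potential $\sum_jg(z_j/R)$ projected to the lowest Landau level. Every pseudopotential, and every projected pair interaction with a bounded, rapidly decreasing potential, is of the form $A(1)$.

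We can now state our results.

\medskip
\noindent{\bf Theorem 1.} {\em Let $m=3$, or let $m$ be odd and satisfy \eqref{gap}. Then $U^*U\to1$ on each level. Let $A\in\cS$ with $A|0\ra=0$, let $g$ be smooth and polynomially bounded, and suppose that $X=A(g)$ is rotation invariant. Then
\begin{equation}\label{thm1}
X^{\rm eff}\sim\sum_{j\geq-2}R^{-j}X_j ,
\end{equation}
where the $X_j$ are local operators which depend neither on $N$ nor on the level. The non-constant terms of $X_j$ have dimension at most $j+1$.}

\medskip
\noindent{\bf Theorem 2.} {\em For the same $m$ there is a real constant $\kappa$, depending only on $m$, with the following property. Let $V(x)=v(|x|^2)$ with $v$ real, smooth and polynomially bounded. Then
\begin{equation}\label{thm2}
T(V)^{\rm eff}=\cE_N+\epsilon_NL_0+\frac{v''(1)}{2R^4}\Bigl(\sqrt m\,{\cal W}+\frac{\kappa}{R}\sum_{n>0}(n^2-1)a_{-n}a_n\Bigr)+O(R^{-6}),
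\end{equation}
where $\cE_N=\la T(V)\ra$, $\epsilon_N=v'(1)R^{-2}+O(R^{-4})$ is the excitation energy of level one, and}
$$
{\cal W}=\frac13\sum_{n_1+n_2+n_3=0}:\!a_{n_1}a_{n_2}a_{n_3}\!:\ .
$$

Theorem 1 is the locality conjecture of \cite[Eqs.\ (44), (45)]{FBS} for this Laughlin state. Eq.\ \eqref{thm2} is the KdV Hamiltonian proposed in \cite{NC}, including its universal dependence on the trap. It should be compared with the second quantized Sutherland Hamiltonian at statistics parameter $m$ \cite{CL,L}, which up to a multiple of $L_0$ and a constant is
\begin{equation}\label{CS}
\sqrt m\,{\cal W}-(m-1)\sum_{n>0}(n-1)\,a_{-n}a_n .
\end{equation}
The cubic terms agree. The second term in \eqref{CS} is the Benjamin-Ono term. It cannot occur at any order of \eqref{thm1}, because in a local operator the coefficient of $a_{-n}a_n$ is an even polynomial in $n$.

The difference shows in the spectrum. The operator ${\cal W}$ is diagonalized by Schur functions \cite{Go}, whereas \eqref{CS} is diagonalized by Jack functions. By \eqref{thm2} the energies on level $d$ are
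$$
\cE_N+\epsilon_Nd+\frac{\sqrt m\,v''(1)}{2R^4}\sum_i\lambda_i(\lambda_i-2i+1)+O(R^{-5}),
$$
where $\lambda$ runs over the partitions of $d$. On level two the shifts are thus $\pm2\sqrt m$ in units of $v''(1)/2R^4$, while \eqref{CS} would give $2$ and $-2m$.

The proof has five steps. We set up a calculus for commutators, show that operators away from the edge act as scalars, and construct the boson modes up to $O(R^{-\infty})$. This reduces everything to ground state expectations. We then show that the edge has bounded width, and we expand these expectations by comparing $N$ with $N+1$. All estimates for $A\in\cS$ below are bounded by a constant times one of the norms $\|A\|_p$.

\bigskip
Our first step is {\em a calculus for commutators}. Let $A\in\cS$. Since $c(u)=\int\la u,e_y\ra c_y\,\dd y$, the commutators of $A$ with $c(\varphi_j)$ and its adjoint are $O(j^{-\infty})$. Average $A$ successively over conjugation by the unitaries $c(\varphi_j)+c(\varphi_j)^*$ and $\ii c(\varphi_j)-\ii c(\varphi_j)^*$ for $j\geq k$. The averages converge in norm to an even operator $A^{(k)}$ commuting with all these unitaries. Hence $A^{(k)}$ involves only the first $k$ orbitals, and
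$$
\|A^{(k)}\|\leq\|A\|,\qquad\|A-A^{(k)}\|=O(k^{-\infty}).
$$
A state of level $d$ occupies only orbitals with $j\leq R^2+d$. For $|x|\geq2R$, the orbitals $W_x\varphi_j$ with $j<|x|$ are therefore empty except with probability $O(|x|^{-\infty})$. This gives
\begin{equation}\label{far}
\Pi A_x\Pi=\la0|A|0\ra+O(|x|^{-\infty})\qquad(|x|\geq2R).
\end{equation}
Polynomially bounded weights can thus be cut off, and we take $f,g\in C_c^\infty$ from now on.

Resolving the identity in the center of mass of a pair gives $H=\int h_x\,\dd x$. Here $h=2\sum_\ell b_\ell^*b_\ell$, and $b_\ell$ annihilates the normalized pair state proportional to $(z_1-z_2)^\ell$. We have $h_x\Pi=0$, and $h\leq Ch^2$ because $h$ lies in a finite dimensional algebra. For $\alpha_t(A)=\ee^{\ii tH}A\ee^{-\ii tH}$ we claim that
\begin{equation}\label{LR}
\|\alpha_t(A)\|_p=O\bigl((1+|t|)^p\bigr).
\end{equation}
Put $F(y,t)=\|[\alpha_t(c_y),A^{(k)}]\|+\|[\alpha_t(c_y^*),A^{(k)}]\|$, so that $F(y,0)\leq C\ee^{2\sqrt k-|y|}$. The commutator $[h_x,c_y]$ is a cubic polynomial in the $c(W_x\varphi_j)$, $j<m$, and their adjoints, with coefficients of Gaussian decay in $x-y$. The Leibniz rule then gives, for $t\geq0$,
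$$
F(y,t)\leq F(y,0)+C\int_0^t\!\int\ee^{-|y-y'|^2/5}F(y',s)\,\dd y'\,\dd s ,
$$
and similarly for $t<0$. By iteration $F(y,t)\leq C\ee^{C|t|+2\sqrt k-|y|}$. We take $k\approx|y|^2/16$ when $|y|\geq4C|t|$ and use the trivial bound otherwise. This proves \eqref{LR}.

Let $G(E)=\int w(t)\ee^{\ii tE}\dd t$ be smooth, with $G$ and all its derivatives square integrable. Then $|w|$ has finite moments, so $A^G=\int w(t)\alpha_t(A)\,\dd t$ lies in $\cS$ by \eqref{LR}. This operation commutes with translations, and
$$
A^G\Pi=G(H)A\Pi,\qquad\Pi A^G=\Pi A\,G(-H).
$$
We fix two such functions. The first is supported in $(-\gamma,\gamma)$ and equals one at zero, and we call the result $\tilde A$. The second vanishes for $E\leq0$ and equals $1/E$ for $E\geq\gamma$, and we call the result $A^+$. By \eqref{gap},
\begin{equation}\label{filter}
\tilde A\Pi=\Pi\tilde A=\Pi A\Pi,\qquad A^+\Pi=H^{-1}\Pi^\perp A\Pi,\qquad\Pi A^+=0 .
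\end{equation}

Next let $\delta_{ab}A=\int y^a\bar y^b\,[T_y,A]\,\dd y$, which is the commutator of $\sum_j\partial_j^bz_j^a$ with $A$. It lies in $\cS$: the double commutator $[c_x,[T_y,A]]$ is rapidly decreasing in $y$ uniformly in $x$ and, by the Jacobi identity, in $x$ uniformly in $y$, and likewise with $c_x^*$. We have $\delta_{00}=0$ and
\begin{equation}\label{transl}
(\delta_{10}A)_x=\db_xA_x,\qquad(\delta_{01}A)_x=-\partial_xA_x .
\end{equation}
Taylor's formula gives, in norm and uniformly in $x$,
\begin{equation}\label{taylor}
[T(f),A_x]\sim\sum_{a,b\geq0}\frac{\partial^a\db^bf(x/R)}{a!\,b!\,R^{a+b}}\,(\delta_{ab}A)_x .
\end{equation}
For $|x|\geq CR$ the left side is $O(|x|^{-\infty})$, so the expansion can be integrated over $x$.

For $b\leq1$ the operator $\sum_j\partial_j^bz_j^a$ preserves the polynomials in $\ker H$, and so $(\delta_{ab}h)\Pi=0$. Hence only terms with $b\geq2$ contribute to $h_xT(f)\Pi=-[T(f),h_x]\Pi$. This has two consequences, both in norm. First, for unit vectors $\Phi\in\ker H$,
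\begin{equation}\label{leak}
\gamma\|\Pi^\perp T(f)\Phi\|^2\leq C\int\|h_xT(f)\Phi\|^2\dd x=O(R^{-2}).
\end{equation}
Second, by \eqref{filter}, $\Pi^\perp T(f)\Pi\sim B^f\Pi$ and $\Pi B^f=0$, where
$$
B^f=\sum_{a\geq0,\ b\geq2}R^{-a-b}B_{ab}(\partial^a\db^bf),\qquad B_{ab}=-\frac{(\delta_{ab}h)^+}{a!\,b!}.
$$
Inserting $\Pi=1-\Pi^\perp$ between the factors we get
\begin{equation}\label{TT}
\bigl[T[f],T[g]\bigr]\sim\Pi\Bigl([T(f),T(g)]-[T(f),B^g]+[T(g),B^f]\Bigr)\Pi .
\end{equation}
The first term is given by the composition formula for Toeplitz operators \cite[Chapter 13]{Z}:
\begin{equation}\label{toep}
[T(f),T(g)]\sim\sum_{k\geq1}\frac{(-1)^{k-1}}{k!\,R^{2k}}\,T\bigl(\db^kf\,\partial^kg-\partial^kf\,\db^kg\bigr).
\end{equation}
That formula holds in the one particle norm, and passing to $N$ particles only multiplies the remainders by $N$.

\bigskip
In the second step we show that {\em operators away from the edge act as scalars}. Let $\chi$ be a smooth radial function which equals one near the unit circle and is supported in a thin annulus around it. We define
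$$
J_n=T[\chi x^n]\qquad(n\in{\mathbb Z}).
$$
This operator raises the level by $n$.

We need the circular law in the following form, which follows from the large deviation principle in \cite{CGZ}. For bounded continuous $f$ and $\eta>0$, the probability in the state $\Psi$ that $N^{-1}\sum_jf(z_j/R)$ differs from $\int_{|x|<1}f\,\dd x$ by more than $\eta$ is at most $\ee^{-cN^2}$ for large $N$. Now let $P\Psi$ be a unit vector of level $d$. Bombieri's inequality for homogeneous polynomials \cite{BBEM} reads $\|P\Psi\|\geq\|P\|\,\|\Psi\|$ in our norm. Hence $\|P\|\leq1$ and $|P|^2\leq(\sum_j|z_j|^2)^d$. The moments of $\sum_j|z_j|^2$ in the state $\Psi$ grow polynomially in $N$, so by the Schwarz inequality the exceptional event has vanishing probability in $P\Psi$ as well. Thus, on every level,
\begin{equation}\label{lln}
R^{-2}\,T[f]\to\frac1m\int_{|x|<1}f\,\dd x .
\end{equation}

Eqs.\ \eqref{leak}, \eqref{toep}, \eqref{lln} and Stokes' theorem give
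\begin{equation}\label{ccr0}
\bigl[T[f],T[g]\bigr]\to\frac1{2\pi\ii m}\oint_{|x|=1}f\,\dd g .
\end{equation}
In particular $[J_k^*,J_n]\to\delta_{kn}n/m$. For $n>0$ we have $\|J_n\Phi\|^2=\|J_n^*\Phi\|^2+\la\Phi,[J_n^*,J_n]\Phi\ra$, so by induction $J_n$ is bounded on each level uniformly in $N$. Consider the vectors $J_\lambda\Psi=J_{\lambda_1}J_{\lambda_2}\cdots\Psi$, with $\lambda$ a partition of $d$. Their Gram matrix converges to that of free bosons. By counting dimensions, they form a basis of level $d$ whose condition number is bounded.

Fix $\eta>0$, let $\bigl||x|/R-1\bigr|\geq\eta$, and choose $\chi$ supported within $\eta/2$ of the unit circle. Put $Y=\Pi A_x\Pi-\la A_x\ra$. Then $[J_n,Y]=\Pi[T(\chi x^n),\tilde A_x]\Pi$ is $O(R^{-\infty})$ in norm, and so is $[J_n^*,Y]$. Therefore
$$
\la J_\mu\Psi,YJ_\lambda\Psi\ra\simeq\la J_\lambda^*J_\mu\Psi,Y\Psi\ra\simeq\la\Psi,YJ_\mu^*J_\lambda\Psi\ra .
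$$
One of the vectors $J_\lambda^*J_\mu\Psi$ and $J_\mu^*J_\lambda\Psi$ is a multiple of $\Psi$, possibly zero, and $\la Y\ra=0$. We conclude that, uniformly in $x$,
\begin{equation}\label{scalar}
\Pi A_x\Pi\simeq\la A_x\ra\qquad\mbox{for }\bigl||x|/R-1\bigr|\geq\eta .
\end{equation}
So $A[g]$ is a scalar up to $O(R^{-\infty})$ whenever $g$ vanishes near the unit circle. For $n>0$ this applies to $q_n-J_n=T[(1-\chi)x^n]$, which changes the level. Thus $J_n\simeq q_n$ for $n>0$, and it follows that $U^*U\to1$.

\bigskip
The third step gives {\em the boson modes and their commutators with $A[g]$}. We fix $\chi$. By \eqref{far} and \eqref{scalar} we may assume that $g$ is supported in the interior of $\{\chi=1\}$, where $\chi x^n$ is holomorphic; this only changes $A[g]$ by a scalar up to $O(R^{-\infty})$. Put $D_aA=\delta_{a0}\tilde A$. We use \eqref{filter} and \eqref{taylor}, and we integrate the term $a=1$ by parts using \eqref{transl}. The result, in norm, is
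\begin{equation}\label{AJ}
\bigl[A[g],J_n\bigr]\sim\frac n{R^2}\,A[x^{n-1}\db g]-\sum_{a\geq2}\binom na\frac1{R^a}\,(D_aA)[x^{n-a}g] .
\end{equation}
It holds for both signs of $n$. Define
$$
C(n_1,\ldots,n_r)=\bigl\la[\cdots[A[g],J_{n_1}],\ldots,J_{n_r}]\bigr\ra .
$$
Since $\db$ commutes with powers of $x$, iterating \eqref{AJ} yields
\begin{equation}\label{key}
C(n_1,\ldots,n_r)\sim\sum_{a_1,\ldots,a_r\geq1}\ \prod_{i=1}^r\binom{n_i}{a_i}\,\frac{(-1)^{r-e}}{R^{|\va|+e}}\,\bigl\la(D_\va A)[x^{\sum n_i-|\va|}\,\db^eg]\bigr\ra .
\end{equation}
Here $|\va|=\sum a_i$, $e$ is the number of $a_i$ equal to one, and $D_\va$ applies the $D_{a_i}$ with $a_i\geq2$ in succession. The expectations on the right are $O(R^2)$, and they depend on the $n_i$ only through their sum. Hence {\em for fixed $\sum n_i$ and to any given accuracy, $C$ is a polynomial of bounded degree in the $n_i$, divisible by $n_1\cdots n_r$.} This is the source of locality.

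We now use it to prove
\begin{equation}\label{modes}
U^{-1}J_nU\simeq a_{-n}/\sqrt m\qquad(n\neq0).
\end{equation}
For $n>0$ this was shown above. Expand $[J_{-k},J_n]$ by \eqref{TT}, \eqref{toep} and \eqref{taylor}. Every weight that occurs contains a $\db$-derivative of $\chi x^{-k}$ or of $\chi x^n$, and so it vanishes near the unit circle. By \eqref{scalar}, $[J_{-k},J_n]\simeq\nu_k\delta_{kn}$ for $k,n>0$, with numbers $\nu_k$ depending on $N$.

The operator $q_1^*=R^{-1}\sum_j\partial_j$ commutes with $\Pi$, and $R^2[q_1^*,T(f)]=T(\partial f)$. Hence $R^2[q_1^*,J_n]\simeq nJ_{n-1}$ up to a scalar. Commuting $q_1^*$ with $[J_{-k},J_{k+1}]\simeq0$ gives $k\nu_{k+1}\simeq(k+1)\nu_k$. As $J_{-k}\Psi=0$, we obtain
$$
J_{-k}\simeq\nu k\,\partial/\partial q_k\qquad(k>0),
$$
where $\nu=\nu_1$ tends to $1/m$ by \eqref{ccr0}.

To determine $\nu$ more precisely we apply \eqref{key} to $R^2T[x^3\bar x]=R^{-2}\sum_j\partial_jz_j^3$. On a state $P\Psi$ this operator acts by
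$$
P\mapsto\Bigl(\sum_{k>0}kq_{k+2}\frac\partial{\partial q_k}+\frac m2q_1^2+\bigl(m(N-\tfrac32)+3\bigr)q_2\Bigr)P .
$$
Its double commutators are therefore $C(n,-n-2)\simeq-\nu n(n+2)$ for $n>0$, and $C(-1,-1)\simeq m\nu^2$. By \eqref{key} and Lagrange interpolation, the first formula extends to $n=-1$. Thus $\nu\simeq m\nu^2$, so $\nu\simeq1/m$. This proves \eqref{modes}.

Every level preserving operator on $\cB$ has a unique normal ordered expansion, whose coefficients are given by vacuum expectations of multiple commutators. Only finitely many terms act on a given level. For rotation invariant $X=A(g)$, Eq.\ \eqref{modes} therefore gives
\begin{equation}\label{wick}
X^{\rm eff}\simeq\la X\ra+\sum_{r\geq2}\frac{m^{r/2}}{r!}\sum_{\substack{n_1+\cdots+n_r=0\\ n_i\neq0}}\frac{C(n_1,\ldots,n_r)}{n_1\cdots n_r}:\!a_{n_1}\cdots a_{n_r}\!:\ .
\end{equation}
Eqs.\ \eqref{key} and \eqref{wick} already express $X^{\rm eff}$ in local operators. It remains to control the dependence of the coefficients on $N$.

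\bigskip
In the fourth step we prove that {\em the edge has bounded width}. Put $u_A(x)=\la A_x\ra$, and let $\rho(|x|)=u_T(x)$ be the density. We claim that $\rho(0)\simeq1/m$ and that, for every $p$ and uniformly in $N$ and $x$,
\begin{equation}\label{sharp}
u_A(x)=u_A(0)\,1_{|x|<R}+\la0|A|0\ra\,1_{|x|\geq R}+O\bigl((1+\bigl||x|-R\bigr|)^{-p}\bigr).
\end{equation}

Level one is spanned by the unit vector $\sqrt m\,q_1\Psi$, and \eqref{transl} gives $\la\Psi,A_xq_1\Psi\ra=-R^{-1}\db u_A(x)$. Let $r\geq R/2$ and $y=r\ee^{\ii\theta}$. The operator $\int\ee^{\ii\theta}T_y\,\dd\theta$ raises the angular momentum by one, $\int T_y\,\dd\theta$ preserves it, and $\tilde A_x$ commutes with $\Pi$. It follows that
$$
\int_0^{2\pi}\Bigl(\ee^{\ii\theta}-\frac x{|x|}\Bigr)\bigl\la[\tilde A_x,T_y]\bigr\ra\,\dd\theta=\frac{\pi m}{R^2}\,\rho'(r)\,\db u_A(x).
$$
The factor in parentheses is at most $2|x-y|/r$ in modulus, and the commutator decreases rapidly in $|x-y|$. Applying this also to $A^*$, we get
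\begin{equation}\label{product}
|\rho'(r)|\,|\nabla u_A(x)|\leq C_p\,(1+\bigl||x|-r\bigr|)^{-p}.
\end{equation}

Let $\Lambda$ be the maximum of $|\rho'|$ on $[R/2,2R]$, attained at $r_0$. Eq.\ \eqref{product} with $A=T$ and $p=8$ gives, on this interval,
$$
|\rho'(r)|\leq\Lambda^{3/4}|\rho'(r)|^{1/4}\leq C\Lambda^{1/2}(1+|r-r_0|)^{-2}.
$$
By \eqref{lln} the variation of $\rho$ on the interval is bounded below, and hence so is $\Lambda$. We now put $r=r_0$ in \eqref{product} and integrate along rays, using \eqref{far} at infinity. This gives \eqref{sharp} with $r_0$ in place of $R$.

Eq.\ \eqref{lln} then forces $r_0/R\to1$. Consequently
$$
\frac1m\simeq\bigl\la[J_{-1},q_1]\bigr\ra=R^{-2}\bigl\la T(x^{-1}\db\chi)\bigr\ra\simeq\rho(0).
$$
Finally $N=\int\rho\,\dd x=\rho(0)r_0^2+O(R)$ shows that $r_0=R+O(1)$, which proves the claim.

The function $\rho-1_{|x|<R}/m$ has integral zero. For radial $f$ we may thus subtract the value on the unit circle, and \eqref{sharp} gives
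\begin{equation}\label{mean}
\la T(f)\ra=\frac{R^2}m\int_{|x|<1}f\,\dd x+O(1).
\end{equation}

\bigskip
The fifth step is to {\em compare $N$ with $N+1$ particles}. Let $K=mN=R^2$, and define $Q_n$ by
$$
\sum_nQ_nt^n=\prod_{j=1}^N(1-tz_j/R)^m=\exp\Bigl(-m\sum_{k>0}q_kt^k/k\Bigr).
$$
Up to normalization, $c(z^k/k!)$ extracts the coefficient of the $k$-th power of one variable. Hence, with a number $\beta$ independent of $n$,
\begin{equation}\label{top}
c\bigl(z^{K-n}/(K-n)!\bigr)\Psi_{N+1}=\beta R^nQ_n\Psi_N .
\end{equation}
We need the lower bound
\begin{equation}\label{beta}
|\beta|^2K!\geq R^{-C}.
\end{equation}
Taking $n=K$ in \eqref{top} shows that $|\beta|^2\|\prod_jz_j^m\Psi_N\|^2$ is the density of $\Psi_{N+1}$ at the origin, which tends to $1/m$. Let $k_j=z_j\partial_j$, let $k_0\geq m$ be a constant, and put
$$
\Phi_t=\prod_{j=1}^N(k_j+k_0)^t\,\Psi_N,\qquad\mu(t)=\la\Psi_N,\Phi_t\ra .
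$$
Since $\|\prod_jz_j^m\Psi_N\|^2\leq\mu(m)$, it suffices to show that $\mu(m)\leq R^CK!$.

We estimate the energy of $\Phi_t$ for $0\leq t\leq m/2$. We have $H=\sum b(\psi)^*b(\psi)$, where $\psi$ runs over the normalized pair states proportional to $(z_1-z_2)^\ell(z_1+z_2)^{s-\ell}$ with $\ell<m$ odd, and $b(\psi)$ annihilates the pair. Put $\varsigma=s+2k_0$ and $\xi=(k_1-k_2)/\sqrt\varsigma$. Each application of $k_1-k_2$ changes $\ell$ by one with amplitude $O(\sqrt s)$, so all moments of $\xi$ in $\psi$ are bounded uniformly in $s$ and $k_0$. On pair states of degree $s$ we have $(k_1+k_0)(k_2+k_0)=\frac14\varsigma^2(1-\xi^2/\varsigma)$. Therefore $b(\psi)\Psi_N=0$ implies $b(\Gamma\psi)\Phi_t=0$, where $\Gamma=(1-\xi^2/\varsigma)^{-t}$. As $(1-\xi^2/\varsigma)^{-1}\leq1+\xi^2$,
$$
0\leq\Gamma-1\leq t\varsigma^{-1}(1+\xi^2)^{m/2+2}.
$$
The norm of $b((1-\Gamma)\psi)$ is at most the sum of the moduli of the orbital coefficients of $(1-\Gamma)\psi$. By the Schwarz inequality with weight $1+\xi^2$, this sum is at most $Ct\varsigma^{-3/4}$. Summing the squares over $s$, and using \eqref{gap} together with $\Pi\Phi_t=\mu(t)\Psi_N$, we find
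$$
\gamma\bigl(\mu(2t)-\mu(t)^2\bigr)\leq\la\Phi_t,H\Phi_t\ra\leq Ct^2k_0^{-1/2}\mu(2t).
$$
For $k_0$ large this gives $\log\mu(2t)\leq2\log\mu(t)+Ct^2$. Repeated halving of $t$ yields $\log\mu(m)\leq m\mu'(0)+C$.

By Jensen's inequality in the variable $\log|z|^2$, the mean of $\log(|z|^2+k_0)$ in $\varphi_k$ is at least $\log(k+k_0)$. Arguing as for \eqref{mean}, we get
$$
m\mu'(0)\leq m\int\rho\,\log(|x|^2+k_0)\,\dd x=\int_0^K\log(s+k_0)\,\dd s+O(1).
$$
The right side is $\log K!+O(\log R)$, which proves \eqref{beta}.

We now derive a recursion for the expectations at the edge, $\omega_N(A)=\la\Psi_N,A_R\Psi_N\ra$. Fix $M$ and let
$$
u=(1-\partial_z/R)^Mz^K/K! .
$$
Moving the derivatives onto $e_y$ gives $|\la e_y,u\ra|\leq C_MR^{-M}(1+|y-R|)^M/\sqrt{K!}$. So, by \eqref{beta}, the commutator of $\beta^{-1}c(u)$ with $\tilde A_R$ has norm $O(R^{C-M})$, with $C$ independent of $M$. Comparing degrees shows that $\la\Psi_N,c(u)\Phi\ra=\beta\la\Psi_{N+1},\Phi\ra$ for all $\Phi\in\ker H$. We take $\Phi=\tilde A_R\Psi_{N+1}$ and use \eqref{top}:
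\begin{equation}\label{compare}
\la\Psi_{N+1},A_R\Psi_{N+1}\ra=\sum_{n=0}^M(-1)^n\binom Mn\la\Psi_N,A_RQ_n\Psi_N\ra+O(R^{C-M}).
\end{equation}
The same argument at the origin, with $M=0$, shows that $u_A(0)$ changes by $O(R^{-\infty})$ from $N$ to $N+1$. It therefore equals an $N$-independent constant up to $O(R^{-\infty})$.

For positive $n_i$ we have $q_{n_i}\simeq J_{n_i}$ and $J_{n_i}^*\Psi=0$. So \eqref{filter} and \eqref{taylor} give
$$
\la\Psi_N,A_R\,q_{n_1}\cdots q_{n_r}\Psi_N\ra\simeq(-1)^r\sum_{a_i\geq1}\prod_i\binom{n_i}{a_i}R^{-|\va|}\,\omega_N(D_{a_r}\cdots D_{a_1}A).
$$
We insert this in \eqref{compare} and use the identities
$$
\sum_{k>0}\binom ka\frac{t^k}k=\frac1a\Bigl(\frac t{1-t}\Bigr)^a,\qquad\sum_{n=1}^M(-1)^n\binom Mn\binom{n-1}{a-1}=(-1)^a\quad(1\leq a\leq M).
$$
As $M$ is arbitrary, we obtain
$$
\la\Psi_{N+1},A_R\Psi_{N+1}\ra\sim\omega_N\Bigl(\exp\Bigl(m\sum_{a\geq1}\frac{(-1)^aD_a}{aR^a}\Bigr)A\Bigr),
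$$
with the exponential expanded in powers of $1/R$. To get $\omega_{N+1}(A)$ we must translate $A$ by $\sqrt{R^2+m}-R=m/2R+O(R^{-3})$, and this translation is generated by $\delta_{10}-\delta_{01}$. With $\tau=\delta_{10}+\delta_{01}$ we find
\begin{equation}\label{rec}
\omega_{N+1}(A)-\omega_N(A)\sim\omega_N\Bigl(\Bigl(-\frac{m\tau}{2R}+\frac{m^2\tau^2}{8R^2}+\frac{m\delta_{20}}{2R^2}\Bigr)\tilde A\Bigr)+\sum_{j\geq3}\frac{\omega_N(\Lambda_jA)}{R^j},
\end{equation}
where the $\Lambda_j$ are continuous linear maps on $\cS$ that do not depend on $N$.

The powers $R^{-1}$ and $R^{-2}$ are not summable in $N$, but two exact identities remove them. First, $\Psi_N$ is rotation invariant. Writing $z=R+\zeta$ in $|z|^2$, this gives
\begin{equation}\label{ward1}
R\,\omega_N(\tau A)=-\omega_N(\delta_{11}A)\qquad(A\in\cS).
\end{equation}
Second, the projected potential $z(|z|^2-R^2+m-2)$ equals $\sum_j(z_j^2\partial_j-m(N-1)z_j)$. This operator annihilates $\Psi_N$ and raises the level, so its commutator with $\tilde A_R$ has expectation zero. Expanding in $\zeta$ and using \eqref{ward1},
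\begin{equation}\label{ward2}
R\,\omega_N\bigl((\delta_{20}+\delta_{11})\tilde A\bigr)=-\omega_N\bigl((\delta_{21}+(m-2)\delta_{10})\tilde A\bigr).
\end{equation}
By \eqref{ward1} the $\tau^2$ term in \eqref{rec} gains a factor $1/R$. The other two terms combine to $\frac m{2R^2}\omega_N((\delta_{11}+\delta_{20})\tilde A)$, which gains a factor $1/R$ by \eqref{ward2}. After redefining $\Lambda_3$, only the sum over $j\geq3$ remains in \eqref{rec}.

Hence $\omega_N(A)$ converges, with error $O(1/R)$. Suppose that $\omega_N$ has an expansion in $1/R$ with error $O(R^{-k})$ on all of $\cS$. Inserting it in \eqref{rec} and summing from $N$ to infinity by the Euler-Maclaurin formula gives an expansion with error $O(R^{-k-1})$. By induction, $\omega_N(A)$ has a complete asymptotic expansion.

We apply this to the rotated and translated copies of $A$. At $x=(R+y)\ee^{\ii\theta}$ the error term in \eqref{sharp} then has an expansion $\sum_jR^{-j}w_{A,j}(y,\theta)$, whose remainders grow at most polynomially in $y$. Choosing $R$ to be a large power of $|y|$ and using \eqref{sharp}, one sees inductively that each $w_{A,j}$ decreases rapidly in $y$. We may restrict integrals to $|y|\leq R^\eta$, with $\eta$ as small as we like, and integrate term by term. Thus $\la A[g]\ra$ {\em has a complete asymptotic expansion in $1/R$}, which begins with
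\begin{align}
\la A[g]\ra={}&R^2\Bigl(u_A(0)\int_{|x|<1}g\,\dd x+\la0|A|0\ra\int_{|x|>1}g\,\dd x\Bigr)\nonumber\\
&+\frac R\pi\int_0^{2\pi}\!\!\int_{-\infty}^\infty g(\ee^{\ii\theta})\,w_{A,0}(y,\theta)\,\dd y\,\dd\theta+O(1).\label{expand}
\end{align}

\bigskip
We can now {\em prove Theorem 1}. Insert these expansions in \eqref{key} and \eqref{wick}. The term $\va$ of \eqref{key} produces an operator \eqref{local} of dimension at most $|\va|$. If $e\geq1$, its coefficient is $O(R^{1-|\va|})$. If $e=0$, then $D_\va A=D_aB$ for some $a\geq2$ and $B\in\cS$. This operator has zero expectation in $|0\ra$, and
$$
u_{D_aB}(0)=-R^a\la\Psi,Bq_a\Psi\ra\simeq0
$$
by \eqref{scalar}. So the first line of \eqref{expand} is negligible, and the coefficient is again $O(R^{1-|\va|})$. Only the finitely many $\va$ with $|\va|\leq j+1$ contribute at order $R^{-j}$. This proves Theorem 1.

To {\em prove Theorem 2} we may assume that $v$ is supported near one, since the rest of $v$ only contributes to $\cE_N$. For $f$ supported in the interior of $\{\chi=1\}$, Eqs.\ \eqref{TT} and \eqref{toep} improve on \eqref{AJ}. In \eqref{TT} with $g=\chi x^n$, the term containing $B^g$ is negligible because the supports are disjoint. In the term containing $B^f$, the contribution of $\delta_{10}$ vanishes by \eqref{transl} and $\Pi B_{ab}=0$. With $S=\delta_{20}B_{02}-T$ we get
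\begin{equation}\label{TJ}
\bigl[T[f],J_n\bigr]\sim\frac n{R^2}\,T[x^{n-1}\db f]+\binom n2\frac1{R^4}\,S[x^{n-2}\db^2f]+\cdots,
\end{equation}
where the omitted terms have the form $R^{-j}A[g]$ with $j\geq5$.

We compute $C(n,-n)$ for $T[V]$ from \eqref{TJ} and \eqref{AJ}, using $\db^kV=x^kv^{(k)}$. In both formulas, a term with prefactor $R^{-j}$ changes the angular frequency of the weight by $n$ plus an integer of the same parity as $j$. So the terms of $C(n,-n)$ with prefactor $R^{-7}$ have weights of odd frequency, and by \eqref{expand} they contribute $O(R^{-6})$. The same bound is trivial for higher terms. Since $\binom{-n}2=n(n+1)/2$, the remaining terms give
\begin{align*}
C(n,-n)={}&-n^2\Bigl(\frac{\la T[v'']\ra}{R^4}-\frac{\la S[v''']\ra}{R^6}\Bigr)\\
&-\frac{n^2(n^2-1)}{4R^6}\bigl\la(D_2S)[x^{-2}v'']\bigr\ra+O(R^{-6}).
\end{align*}
By \eqref{mean}, the expression in the large parentheses is $v'(1)/mR^2+O(R^{-4})$. By \eqref{expand}, the last expectation is $\sigma v''(1)R+O(1)$, where
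$$
\sigma=\frac1\pi\int_0^{2\pi}\!\!\int_{-\infty}^\infty\ee^{-2\ii\theta}\,w_{D_2S,0}(y,\theta)\,\dd y\,\dd\theta
$$
does not depend on $v$.

In a triple commutator, every term except the one built from the leading terms of \eqref{TJ} has prefactor $R^{-8}$ or smaller. For $n_1+n_2+n_3=0$, Eq.\ \eqref{mean} thus gives
$$
C(n_1,n_2,n_3)=n_1n_2n_3\frac{\la T[v''']\ra}{R^6}+O(R^{-6})=n_1n_2n_3\frac{v''(1)}{mR^4}+O(R^{-6}).
$$
For $r\geq4$ we have $C=O(R^{2-2r})=O(R^{-6})$ by \eqref{key}. Inserting these results in \eqref{wick} yields \eqref{thm2} with $\kappa=m\sigma/2$. This constant is real because the trace of $T[V]$ on level two is real. Theorem 2 is proved.

\bigskip
We end with two remarks on what remains open. Firstly, we have shown that $\kappa$ exists and is independent of the trap, but we have not evaluated it or shown that it is non-zero. The numerical fit in \cite{NC} corresponds to $\kappa\approx-1.1$ for $m=3$. The absence of the Benjamin-Ono term and the leading splitting of the levels do not depend on this value.

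Secondly, our results concern fixed levels and the projected Hamiltonian, that is, the limit of a strong pseudopotential considered in \cite{FBS,NC}. They do not cover long range interactions, which can produce non-local dispersion, or bosons, for which our proof of \eqref{LR} fails. It would be interesting to know which long range interaction restores the second term of \eqref{CS}, and so realizes the anyon Hamiltonian of \cite{CL,L} at a quantum Hall edge.

\begin{thebibliography}{99}
\small
\bibitem{Wen} X.-G. Wen, Phys. Rev. B {\bf 41} (1990) 12838.
\bibitem{CL} A. L. Carey and E. Langmann, Commun. Math. Phys. {\bf 201} (1999) 1.
\bibitem{L} E. Langmann, {\em Anyons and the elliptic Calogero-Sutherland model}, Lett. Math. Phys. {\bf 54} (2000) 279.
\bibitem{IR} S. Iso and S.-J. Rey, Phys. Lett. B {\bf 352} (1995) 111.
\bibitem{Ha} F. D. M. Haldane, Phys. Rev. Lett. {\bf 51} (1983) 605.
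\bibitem{OAI} OpenAI, {\em A Fock-space inequality and the Laughlin spectral gap}, preprint (2026), github.com/openai/math.
\bibitem{Gao} Q. Gao, {\em Improving the lower bound on the Laughlin gap: An SDP search}, arXiv:2610.12700.
\bibitem{Si} S. H. Simon, {\em Wavefunctionology: The special structure of certain fractional quantum Hall wavefunctions}, arXiv:2107.00437, Section 4.1.2.
\bibitem{W} P. Wiegmann, {\em Non-linear hydrodynamics and fractionally quantized solitons at fractional quantum Hall edge}, arXiv:1112.0810.
\bibitem{FBS} R. Fern, R. Bondesan and S. H. Simon, {\em Effective edge state dynamics in the fractional quantum Hall effect}, arXiv:1805.04108.
\bibitem{DRR} J. Dubail, N. Read and E. H. Rezayi, Phys. Rev. B {\bf 86} (2012) 245310.
\bibitem{NC} A. Nardin and I. Carusotto, Phys. Rev. A {\bf 107} (2023) 033320; {\em Refermionized theory of the edge modes of a fractional quantum Hall cloud}, arXiv:2305.00291.
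\bibitem{LS} T. Lebl\'e and S. Serfaty, Geom. Funct. Anal. {\bf 28} (2018) 443.
\bibitem{BBNY} R. Bauerschmidt, P. Bourgade, M. Nikula and H.-T. Yau, Adv. Theor. Math. Phys. {\bf 23} (2019) 841.
\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. {\bf 28} (1972) 251.
\bibitem{BD} S. Bachmann and G. De Nittis, {\em Lieb-Robinson bounds in the continuum via localized frames}, Ann. Henri Poincar\'e (2025).
\bibitem{HW} M. B. Hastings and X.-G. Wen, Phys. Rev. B {\bf 72} (2005) 045141.
\bibitem{AS} S. Aida and D. Stroock, Math. Res. Lett. {\bf 1} (1994) 75.
\bibitem{Go} I. P. Goulden, Trans. Amer. Math. Soc. {\bf 344} (1994) 421.
\bibitem{Z} M. Zworski, {\em Semiclassical Analysis}, American Mathematical Society (2012).
\bibitem{CGZ} D. Chafa\"\i, N. Gozlan and P.-A. Zitt, Ann. Appl. Probab. {\bf 24} (2014) 2371.
\bibitem{BBEM} B. Beauzamy, E. Bombieri, P. Enflo and H. L. Montgomery, J. Number Theory {\bf 36} (1990) 219.
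\end{thebibliography}

\end{document}
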